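# A short proof of the convergence rate of inverse regression for longitudinal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Yu and Wang [*Ann. Statist.* **42** (2014) 563–591] adapted sliced inverse regression to covariates recorded at a few random times, and Jiang and Wang [*Ann. Statist.* **43** (2015)] replaced their main theorem by a corrected one. We give a short, self-contained proof of a rate for the same estimator. The proof uses one inequality between two spectral projections and one counting argument for all three smoothers. Our bound implies the corrected theorem over a range of tuning parameters that includes bandwidths of equal order, for which it is strictly sharper. An example shows that the corrected theorem is false if the range is left unrestricted.

## 1. Introduction

Dimension reduction seeks a few linear summaries of a covariate that retain its information about a response. For a scalar $Y$ and a random function $X$ on a compact interval $\mathcal I$, the usual model is

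$$Y=f(\langle\beta_1,X\rangle,\ldots,\langle\beta_K,X\rangle,\varepsilon),\tag{1.1}$$

with $f$ unknown and $\varepsilon$ independent of $X$. The span of the $\beta_k$ in $L_2(\mathcal I)$ is the effective dimension reduction (e.d.r.) space. Inverse regression [Li (1991), Ferré and Yao (2003)] recovers it from $\Gamma=\operatorname{cov}(X)$ and $\Gamma_e=\operatorname{cov}\{E(X|Y)\}$. For fully observed curves, minimax rates are given by Chen et al. (2023).

For longitudinal data, Jiang, Yu and Wang (2014), henceforth JYW, estimate both operators by local linear smoothing. They then invert $\hat\Gamma$ on its first $L$ eigenfunctions. Yao, Lei and Wu (2015) study a related method based on cumulative slicing. The original proof of Theorem 2.1 of JYW had a gap, and Jiang and Wang (2015) replaced that theorem by the assertion that, in the notation of Section 2,

$$\|\hat\beta_k-\beta_k\|^2=O_p(R_n),\qquad R_n=L^{\alpha_1+1-2\alpha_2}+L^{3\alpha_1+2}r_{n1}+L^{3\alpha_1-2\alpha_2+4}r_{n2}.\tag{1.2}$$

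Their argument compares the truncated inverses of $\hat\Gamma$ and $\Gamma$ one eigenpair at a time, using bounds from Hall and Horowitz (2007). It also relies on three smoothing lemmas of JYW. Chatla and Liu (2024) take the same route for spatial data.

We never compare the two inverses. Since $\Gamma_e$ has rank $K$, it is enough to show that the estimated inverse sends each $\Gamma\beta_k$ close to $\beta_k$. This follows once the first $L$ eigenfunctions of $\hat\Gamma$ nearly span the first $L/2$ of $\Gamma$. The result is (1.2) with $L^{2\alpha_1}$ as the coefficient of both $r_{n1}$ and $r_{n2}$.

This gives (1.2) itself unless $2\alpha_2>\alpha_1+4$ and, in addition, a bandwidth used for $\Gamma$ is much smaller than the one used for $\Gamma_e$. We do not prove (1.2) in that case, because it can fail there. Remark 2.1 lists the conventions that we add to the printed hypotheses.

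The tools are known. The projection inequality is a case of the $\sin\Theta$ theorem of Davis and Kahan (1970), and we include its proof. Comparing an empirical eigenspace with a smaller population eigenspace is a device from the analysis of principal components [Milbradt and Wahl (2020)]. Control of local polynomial weights through the design matrix is classical [Tsybakov (2009), Section 1.6], and our treatment of nearly singular fits follows Audibert and Tsybakov (2007). Related smoothing rates appear in Zhang and Wang (2016).

Section 2 describes the estimator and states the results. Section 3 gives the counterexample, and Section 4 some final comments. The Appendix contains the proofs, which use no lemma of JYW or of its correction.

## 2. Main approaches and results

We write $\|\cdot\|$ for the $L_2$ norm and the operator norm, and $u\otimes v$ for the map $x\mapsto\langle v,x\rangle u$. The positive constants $c$ and $C$ may change from line to line and do not depend on $n$ or $L$.

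### 2.1. Identifiability of the e.d.r. directions

Let $\mu=EX$ and $\Gamma=\sum_j\xi_j\phi_j\otimes\phi_j$, with $\xi_1\ge\xi_2\ge\cdots>0$ and orthonormal $\phi_j$. As in JYW, the regression of each $\langle v,X\rangle$ on the indices in (1.1) is assumed linear. Then $E(X|Y)-\mu$ lies in the span of the $\Gamma\beta_l$ [Ferré and Yao (2003)]. We may therefore choose the $\beta_l$, orthogonal to $\ker\Gamma$, so that

$$\Gamma_e=\sum_{l=1}^K\lambda_l\,\Gamma\beta_l\otimes\Gamma\beta_l,\qquad\langle\beta_k,\Gamma\beta_l\rangle=\delta_{kl}.\tag{2.1}$$

Again as in JYW, we take $\lambda_1>\cdots>\lambda_K>0$, which determines each $\beta_k$ up to sign. The standardized directions are $\eta_k=\Gamma^{1/2}\beta_k$.

### 2.2. The methodology

Subject $i=1,\ldots,n$ provides $Y_i$ and the values $X_i(T_{ij})$, $j\le N_i$. Three functions $F$ are estimated, each by smoothing responses $V_a$ against points $Z_a$ in a box $D\subset\mathbb R^d$. A subject with $N$ times contributes $N^r$ pairs $(Z_a,V_a)$, as follows.

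| $F$ | $Z_a$ | $V_a$ | $d$ | $r$ | kernel | bandwidth $b$ |
|---|---|---|---|---|---|---|
| $\mu(t)$ | $T_j$ | $X(T_j)$ | 1 | 1 | $K_1$ | $h_\mu$ |
| $m(t,y)=E\{X(t)\mid Y=y\}$ | $(T_j,Y)$ | $X(T_j)$ | 2 | 1 | $K_2$ | $h$ |
| $\Phi(s,t)=E\{X(s)X(t)\}$ | $(T_j,T_k)$ | $X(T_j)X(T_k)$ | 2 | 2 | $K_1\times K_1$ | $h_\phi$ |

Let $H$ be the diagonal matrix of bandwidths; for $m$ its entries are $h_t$ and $h_y$. At $z\in D$, let $\kappa_a$ be the kernel evaluated at $H^{-1}(Z_a-z)$, and let $u_a=(1,H^{-1}(Z_a-z))\in\mathbb R^{d+1}$. Pooling all subjects, the local linear estimator is

$$\hat F(z)=\sum_aw_aV_a,\qquad w_a=\kappa_a(S^{-1}u_a)_1,\qquad S=\sum_a\kappa_au_au_a^T.$$

Put $M=nb^dE(N^r)$. When $M$ grows slowly, some windows can be empty, so a convention is needed. We *discard* the fit at $z$, setting all $w_a=0$, if the least eigenvalue of $S$ is below $\tau M$. Here $\tau>0$ is any sufficiently small constant.

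Set $\hat\Gamma=\hat\Phi-\hat\mu\otimes\hat\mu$, and let $\hat\Gamma_e$ be the empirical covariance of the curves $\hat m(\cdot,Y_i)$. From the eigenpairs $(\hat\xi_j,\hat\phi_j)$ of $\hat\Gamma$, in decreasing order, form

$$W=\sum_{j\le L}\hat\xi_j^{-1/2}\hat\phi_j\otimes\hat\phi_j,\qquad Q=I-\sum_{j\le L}\hat\phi_j\otimes\hat\phi_j.$$

If $(\hat\lambda_k,\hat\eta_k)$ is the $k$th eigenpair of $W\hat\Gamma_eW$, with $\|\hat\eta_k\|=1$, the estimator is $\hat\beta_k=W\hat\eta_k$. In error bounds, its sign is the one that brings it closer to $\beta_k$.

### 2.3. Asymptotic properties

We keep the numbering of JYW and its correction. The law of $N$ may depend on $n$.

**(A.1)** $N\ge1$, $P(N>1)\ge c$, $E(N^2)\le C(EN)^2$ and $E(N^4)\le CE(N^3)EN$.

**(A.2)** Subjects are i.i.d., and $N$ is independent of $(X,Y,T_1,T_2,\ldots)$. The times are i.i.d. They are independent of $X$, both unconditionally and given $Y$.

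**(A.3)** $K_1$ and $K_2$ are continuous, compactly supported densities, even in each argument.

**(A.4)** $h_t\asymp h_y\asymp h$.

**(A.5)** $h\to0$, $hEN=O(1)$, $nh^2EN\to\infty$ and $nh^6EN=O(1)$.

**(A.6)** $Y$ ranges over a compact interval $\mathcal Y$, and the density $g$ of $(T_1,Y)$ is bounded away from zero on $\mathcal I\times\mathcal Y$. The functions $g$, $m$ and $\operatorname{cov}\{X(s),X(t)|Y=y\}$, and the density $g_3$ of $(T_1,T_2,Y)$, have bounded continuous second derivatives. Hence so do $\mu$ and $\Phi$.

**(A.7)** $h_\mu$ satisfies the conditions in (A.5). Also $h_\phi\to0$, $h_\phi E(N^3)=O(1)$, $nh_\phi^2E(N^2)\to\infty$ and $nh_\phi^6E(N^2)=O(1)$.

**(A.8)** $E\|X\|^4<\infty$. If the pairs with $j=k$ are used in $\hat\Phi$, then also $E\int X^4<\infty$.

**(A.9)** $|\langle\eta_k,\phi_j\rangle|\le Cj^{-\alpha_2}$, where $2\alpha_2>\alpha_1+1$.

**Condition 1.** $\xi_j-\xi_{j+1}\ge cj^{-\alpha_1-1}$, where $\alpha_1>1$. Summation gives $\xi_j\ge cj^{-\alpha_1}$.

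**Remark 2.1.** Several points are spelled out here that JYW leave implicit. Kernels are nonnegative, so that the local least squares problem has a minimum. The bound on $P(N>1)$ is uniform in $n$. The conditional independence in (A.2) underlies their bias and variance formulas.

The second sentence of (A.8) is not printed in JYW. It says that the responses $X(T_j)^2$, which their smoother includes, have finite variance. The variance calculation that they indicate for $\hat\Gamma$ needs this too. Our proofs apply whether these diagonal pairs are kept or dropped.

The rates in (1.2) are

$$r_{n1}=\frac1{nh^2EN}+h^4,\qquad r_{n2}=\frac1{nh_\mu^2EN}+\frac1{nh_\phi^2EN}+(h_\mu+h_\phi)^4.$$

We also write

$$\epsilon=\|\hat\Gamma-\Gamma\|+\|\hat\Gamma_e-\Gamma_e\|,\qquad\rho=L^{(\alpha_1+1)/2-\alpha_2}+L^{\alpha_1}\epsilon.$$

The first lemma is deterministic, and holds for any compact self-adjoint $\hat\Gamma$ and $\hat\Gamma_e$.

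**Lemma 2.1.** *Assume (2.1), (A.9) and Condition 1. There are constants $c_0,C>0$ such that, if $L^{\alpha_1}\epsilon\le c_0$, then $\hat\xi_L>0$ and $\|\hat\beta_k-\beta_k\|\le C\rho$ for $k\le K$.*

The second lemma bounds $\epsilon$. For $F=\mu$ or $\Phi$, let $\nu$ be Lebesgue measure on $D$. For $F=m$, let $\nu$ be the product of Lebesgue measure on $\mathcal I$ and the empirical distribution of the $Y_i$.

**Lemma 2.2.** *Under (A.1)–(A.8), each smoother satisfies*

$$\int(\hat F-F)^2\,d\nu=O_p(M^{-1}+b^4).\tag{2.2}$$

*If $M/\log n\to\infty$, then with probability tending to one no fit is discarded. Moreover, $\|\hat\Gamma_e-\Gamma_e\|^2=O_p(r_{n1})$ and $\|\hat\Gamma-\Gamma\|^2=O_p(r_{n2})$.*

Together the lemmas give the main result.

**Theorem 2.1.** *Assume (A.1)–(A.9) and Condition 1, and let $L^{2\alpha_1}(r_{n1}+r_{n2})\to0$. Then, for $k\le K$,*

$$\|\hat\beta_k-\beta_k\|^2=O_p\bigl\{L^{\alpha_1+1-2\alpha_2}+L^{2\alpha_1}(r_{n1}+r_{n2})\bigr\}.\tag{2.3}$$

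**Corollary 2.1.** *Assume (A.1)–(A.9), Condition 1, and*

$$r_{n2}=O(L^{\alpha_1+2}r_{n1})\qquad\text{or}\qquad2\alpha_2\le\alpha_1+4.\tag{2.4}$$

*Then (1.2) holds whenever $R_n\to0$, and more generally whenever $L^{2\alpha_1}r_{n2}\to0$.*

The last condition keeps $\hat\xi_L$ above a multiple of $L^{-\alpha_1}$, a fact that Jiang and Wang (2015) also use. By (A.7), $r_{n2}\asymp\{n\min(h_\mu,h_\phi)^2EN\}^{-1}$. So (2.4) holds for every $L$ and $\alpha_2$ when $h=O\{\min(h_\mu,h_\phi)\}$.

For bandwidths of equal order, the best choice of $L$ gives the bounds

$$r_{n1}^{(2\alpha_2-\alpha_1-1)/(2\alpha_2+\alpha_1-1)}\ \text{ in (2.3)},\qquad r_{n1}^{(2\alpha_2-\alpha_1-1)/(2\alpha_2+2\alpha_1+1)}\ \text{ in (1.2)}.$$

The first is always of smaller order.

## 3. A counterexample

The exponent of $L$ in the last term of (1.2) comes from a step of Jiang and Wang (2015) that bounds $\|\Gamma_e\Gamma_L^{-1/2}\|^2$ by $O(L^{1-\alpha_1-2\alpha_2})$. Here $\Gamma_L^{-1/2}$ is the population version of $W$. That norm is nondecreasing in $L$, so the step is invalid. With the correct bound $O(1)$, their last term becomes $L^{4\alpha_1+3}r_{n2}$. Theorem 2.1 implies this amended bound whenever it tends to zero, without (2.4).

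The error affects the statement as well as the proof.

**Example 3.1.** On $[0,1]$, let $\phi_1=1$ and $\phi_j(t)=\sqrt2\cos\{(j-1)\pi t\}$ for $j\ge2$. With $U_j$ independent and uniform on $[-\sqrt3,\sqrt3]$, put

$$X=1+\sum_{j\ge1}j^{-4}U_j\phi_j,\qquad Y=\langle\phi_1,X\rangle.$$

Observe each curve at $N=2$ uniform times, independent of each other and of $X$. Take $h=h_\phi=n^{-1/6}$, $h_\mu=n^{-2/5}$ and $L=\lceil n^{1/500}\rceil$.

Here $m(t,y)=y$, $K=1$, $\beta_1=\eta_1=\phi_1$, and $g$ and $g_3$ are constant. All the assumptions hold with $\alpha_1=8$ and $\alpha_2=200$, and

$$R_n\asymp L^{-391}+L^{26}n^{-2/3}+L^{-372}n^{-1/5}=o(n^{-3/5}).$$

**Proposition 3.1.** *In Example 3.1 there is $c>0$ such that, for large $n$ and either choice of sign,*

$$P\bigl\{\min(\|\hat\beta_1-\beta_1\|^2,\|\hat\eta_1-\eta_1\|^2)\ge cn^{-3/5}\bigr\}\ge c.$$

Thus (2.4) cannot be deleted from Corollary 2.1. For this estimator the example also contradicts the withdrawn 2014 version of the theorem, which would give $\|\hat\eta_1-\eta_1\|^2=O_p(n^{-2/3})$.

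## 4. Concluding remarks

The sampling plan enters Theorem 2.1 only through $\epsilon$, so Lemma 2.1 applies equally to other estimators of $\Gamma$ and $\Gamma_e$. Condition 1 is used only to obtain $\xi_j\ge cj^{-\alpha_1}$ and $\xi_{\lceil L/2\rceil}-\xi_{L+1}\ge cL^{-\alpha_1}$. Neighbouring eigenvalues of $\Gamma$ could therefore be allowed to coincide. We do not claim that (2.3) is minimax optimal.

## Appendix A: Standard inequalities

1. *Weyl.* For compact self-adjoint operators $A$ and $B$, the $j$th largest eigenvalues, defined by the min–max formula, differ by at most $\|A-B\|$.
2. *Chernoff.* If $\zeta$ is binomial with mean $s$, then $P(\zeta\le s/2)\le e^{-s/8}$ and $P(\zeta\ge2s)\le e^{-s/3}$.
3. *Paley–Zygmund.* If $\zeta\ge0$ and $0<E\zeta^2<\infty$, then $P(\zeta\ge E\zeta/2)\ge(E\zeta)^2/(4E\zeta^2)$.

## Appendix B: Proofs

**Proof of Lemma 2.1.** For small $c_0$, Weyl's inequality gives $\hat\xi_L\ge cL^{-\alpha_1}$, so

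$$\|\hat\beta_k\|^2\le\|W\|^2\le CL^{\alpha_1}.\tag{B.1}$$

This proves the lemma for $L$ below any fixed bound. After decreasing $c_0$, we may therefore assume that $\rho$ is as small as we wish. Below, $O(\rho)$ denotes a scalar, function or operator of norm at most $C\rho$.

*Step 1: $W^2$ nearly inverts $\Gamma$ on the e.d.r. space.* Let $p=\lceil L/2\rceil$, and let $\Pi$ project onto the span of $\phi_1,\ldots,\phi_p$. On that span $\Gamma$ has an inverse of norm $1/\xi_p$. The operator $Q\hat\Gamma=Q\hat\Gamma Q$ has its spectrum in $[-\epsilon,\xi_{L+1}+\epsilon]$. Hence

$$\xi_p\|Q\Pi\|\le\|Q\Gamma\Pi\|\le\|Q\hat\Gamma Q\Pi\|+\epsilon\le\xi_{L+1}\|Q\Pi\|+2\epsilon.$$

Condition 1 gives $\xi_p-\xi_{L+1}\ge cL^{-\alpha_1}$, so $\|Q\Pi\|\le CL^{\alpha_1}\epsilon$. By (A.9),

$$\|(I-\Pi)\beta_l\|^2=\sum_{j>p}\xi_j^{-1}\langle\eta_l,\phi_j\rangle^2\le CL^{\alpha_1+1-2\alpha_2}.$$

Thus $Q\beta_l=O(\rho)$. Since $W^2\hat\Gamma=I-Q$,

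$$W^2\Gamma\beta_l=\beta_l-Q\beta_l-W^2(\hat\Gamma-\Gamma)\beta_l=\beta_l+O(\rho).\tag{B.2}$$

*Step 2: The eigenvalue problem.* Put $v_l=W\Gamma\beta_l$. By (B.2) and (2.1), $\langle v_k,v_l\rangle=\delta_{kl}+O(\rho)$. The Gram–Schmidt process therefore gives orthonormal $\tilde v_l=v_l+O(\rho)$. By (2.1) and (B.1),

$$W\hat\Gamma_eW=A+O(\rho),\qquad A=\sum_{l\le K}\lambda_l\tilde v_l\otimes\tilde v_l.$$

Weyl's inequality yields $\hat\lambda_k=\lambda_k+O(\rho)$, and so $(A-\lambda_k)\hat\eta_k=O(\rho)$. The eigenvalue $\lambda_k$ of $A$ is simple and lies at a fixed distance from the others. Hence $\hat\eta_k=\tilde v_k+O(\rho)$ for one choice of sign.

Apply $W$ to the equation defining $\hat\eta_k$, and use (B.2):

$$\begin{aligned}\hat\lambda_k\hat\beta_k=W^2\hat\Gamma_e\hat\beta_k&=\sum_l\lambda_l\langle v_l,\hat\eta_k\rangle W^2\Gamma\beta_l+W^2(\hat\Gamma_e-\Gamma_e)\hat\beta_k\\&=\lambda_k\beta_k+(1+\|\hat\beta_k\|)\,O(\rho).\end{aligned}$$

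For small $\rho$, this gives first $\|\hat\beta_k\|\le C$ and then $\hat\beta_k=\beta_k+O(\rho)$. ∎

**Proof of Lemma 2.2.** Take $n$ large. The *design* of a smoother means the $N_i$ together with all its points $Z_a$.

By (A.3), the kernel is at least $c$ on some cube of side $\theta$ in the positive orthant, and on the coordinate reflections of that cube. Divide $D$ into $O(b^{-d})$ congruent cells whose $l$th side lies between $\theta H_{ll}/5$ and $\theta H_{ll}/4$. Fix $C_1$ so that cells and kernel windows have diameter at most $C_1b$.

We may assume that

$$\nu(B)\le Cb^d\quad\text{for every ball $B$ of radius }2C_1b.\tag{B.3}$$

Only $F=m$ needs comment. By (A.1) and (A.7), $(EN)^6\le Ch_\phi^{-2}\le Cn(EN)^2$. So $EN\le Cn^{1/4}$, and (A.5) gives $nh\ge cn^{3/8}$. By Chernoff's bound, each of the $O(1/h)$ intervals into which $\mathcal Y$ is divided contains at most $Cnh$ of the $Y_i$, with probability tending to one. This event depends only on the design and implies (B.3). Expectations of $\nu$-integrals below are restricted to it.

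*Step 1: Counting points.* Consider one subject, and let $J_a$ count its points within $C_1b$ of $Z_a$. Given $N$ and $Z_a$, its remaining times have bounded densities, equal to $g_3/g$ when $F=m$. When $F=\Phi$ they are also independent, and $J_a$ is at most the square of the number of times within $C_1b$ of a coordinate of $Z_a$. In all cases,

$$E(J_a\mid N,Z_a)\le C(1+Nb)^r.$$

The assumptions give $bE(N^2)\le CEN$ when $r=1$, and $b^2E(N^4)\le C$ when $r=2$. Hence $E\{N^r(1+Nb)^r\}\le CE(N^r)$. So for any functions $\psi_a\ge0$,

$$E\sum_a\psi_a(Z_a)J_a\le CE(N^r)\sup_aE\psi_a(Z_a).\tag{B.4}$$

Let $\zeta$ count the subject's points in a given cell, leaving out diagonal pairs. These points have a density bounded above and below on $D$. Also $E\{N(N-1)\}\ge cE(N^2)$, because $P(N>1)\ge c$. Thus $E\zeta\ge cM/n$. Taking indicators for the $\psi_a$ in (B.4) gives $E\zeta^2\le CM/n$, so $P(\zeta>0)\ge cM/n$ by the Paley–Zygmund inequality.

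The number of subjects with $\zeta>0$ is binomial. Call a cell *thin* if it holds fewer than $c_1M$ points of the pooled sample. For small $c_1$, Chernoff's bound shows that each cell is thin with probability at most $e^{-cM}$.

*Step 2: Discarded fits.* For any $z\in D$, one of the reflected cubes, scaled by $H$ and translated by $z$, lies in $D$. It contains a block of $3^d$ cells.

No nonzero affine function vanishes somewhere in every closed corner cell of such a block. This is clear for $d=1$. For $d=2$, a line meeting one pair of opposite corner cells has positive slope, while a line meeting the other pair has negative slope.

In the coordinates $x=H^{-1}(Z-z)$, the position and cell sides of the block range over a compact set. By compactness, uniformly over $z$ and unit vectors $q$,

$$\sum_{\text{cells }B\text{ of the block}}\ \min_{x\in B}\{q^T(1,x)\}^2\ge c.$$

If no cell of the block is thin, it follows that $q^TSq\ge cM$. For small $\tau$, fits are therefore discarded only within $C_1b$ of a thin cell. By (B.3), the discarded set has expected $\nu$-measure at most $Ce^{-cM}$. Since $F$ is bounded, this set contributes $O_p(1/M)$ to (2.2).

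The number of cells is polynomial in $n$. So if $M/\log n\to\infty$, a union bound shows that no cell is thin, with probability tending to one.

*Step 3: Bias and variance.* Where the fit is kept,

$$|w_a|\le C\kappa_a/M,\qquad\sum_{a:\kappa_a>0}w_a^2/\kappa_a=(S^{-1})_{11}\le C/M.\tag{B.5}$$

The weights reproduce affine functions. Taylor's theorem and the Cauchy–Schwarz inequality thus give

$$\Bigl\{\sum_aw_aF(Z_a)-F(z)\Bigr\}^2\le Cb^4\Bigl(\sum_a|w_a|\Bigr)^2\le\frac{Cb^4}M\sum_a\kappa_a.$$

By (B.3), $\int\kappa_a\,d\nu\le Cb^d$, and the expected total number of points is at most $M/b^d$. So the integrated squared bias has mean $O(b^4)$.

Given the design, the errors $e_a=V_a-F(Z_a)$ are centered and independent across subjects. Their conditional variances have the form $\psi_a(Z_a)$, and $E\psi_a(Z_a)\le EV_a^2\le C$ by (A.8). The integral $\int|w_aw_{a'}|\,d\nu$ is at most $Cb^d/M^2$, and vanishes unless $|Z_a-Z_{a'}|\le C_1b$. Using $2|e_ae_{a'}|\le e_a^2+e_{a'}^2$ and (B.4) for each subject,

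$$E\int\Bigl(\sum_aw_ae_a\Bigr)^2d\nu\le\frac{Cb^d}{M^2}\,nE(N^r)=\frac CM.$$

This proves (2.2).

*Step 4: The operators.* The norm of an integral operator is at most the $L_2$ norm of its kernel. So (2.2) for $\mu$ and $\Phi$ gives $\|\hat\Gamma-\Gamma\|^2=O_p(r_{n2})$.

Let $\tilde\Gamma_e$ be the empirical covariance of the bounded i.i.d. curves $m(\cdot,Y_i)$. Then $E\|\tilde\Gamma_e-\Gamma_e\|^2\le C/n\le Cr_{n1}$. With $\Delta^2=\int(\hat m-m)^2d\nu=O_p(r_{n1})$, the Cauchy–Schwarz inequality gives $\|\hat\Gamma_e-\tilde\Gamma_e\|\le C(\Delta+\Delta^2)$. Since $r_{n1}\to0$, the bound for $\hat\Gamma_e$ follows. ∎

**Proof of Theorem 2.1.** By Lemma 2.2, $\epsilon^2=O_p(r_{n1}+r_{n2})$, so $L^{\alpha_1}\epsilon\to0$ in probability. Apply Lemma 2.1. ∎

**Proof of Corollary 2.1.** Either alternative in (2.4) gives $L^{2\alpha_1}(r_{n1}+r_{n2})=O(R_n)$. If $R_n\to0$, Theorem 2.1 applies and yields (1.2).

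Suppose only that $L^{2\alpha_1}r_{n2}\to0$. Passing to subsequences, we may assume that $L^{2\alpha_1}r_{n1}$ tends to zero or is bounded away from zero. Theorem 2.1 covers the first case. In the second, $R_n\ge cL^{\alpha_1}$, and (1.2) follows from (B.1), which needs only $L^{\alpha_1}\|\hat\Gamma-\Gamma\|$ to be small. ∎

**Proof of Proposition 3.1.** Put $e=\hat\mu-\mu$ and $b=h_\mu$, so that $nb=n^{3/5}$. Let $E'$ denote expectation given the times.

*Step 1: The size of $e$.* By Lemma 2.2, we may assume that no fit of $\hat\mu$ is discarded. Since $\mu=1$,

$$e=\sum_i\zeta_i,\qquad\zeta_i(t)=\sum_{j=1}^2w_{ij}(t)\{X_i(T_{ij})-1\}.$$

The $\zeta_i$ are conditionally independent and centered. By (B.5), each is bounded by $C/(nb)$ and supported on a set of length at most $Cb$. Hence $\|\zeta_i\|^2\le C/(n^2b)$. As $\Gamma$ has a bounded kernel, also $\|\Gamma\zeta_i\|\le C/n$. Expanding the sums gives

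$$E'\|e\|^4\le C(nb)^{-2},\qquad E'\|\Gamma e\|^2\le C/n.\tag{B.6}$$

The coefficient in $e$ of the $i$th subject's variable $U_1$ is $w_i=w_{i1}+w_{i2}$. So $E'\|e\|^2\ge\sum_i\|w_i\|^2$. The weights sum to one, and therefore

$$1=\Bigl(\sum_i\int w_i\Bigr)^2\le Cnb\sum_i\|w_i\|^2.$$

By the Paley–Zygmund inequality, $P(\|e\|\ge cn^{-3/10})\ge c$ for large $n$.

*Step 2: Transfer to the directions.* Lemma 2.2 gives $\|\hat\Phi-\Phi\|=O_p(n^{-1/3})$ and $\epsilon=O_p(n^{-1/10})$. In particular, (B.1) holds with probability tending to one. By (B.6), $\langle e,\phi_1\rangle=\langle\Gamma e,\phi_1\rangle=O_p(n^{-1/2})$.

Applying $\hat\Gamma=\hat\Phi-(\phi_1+e)\otimes(\phi_1+e)$ to $\phi_1$ gives

$$e=(I-\hat\Gamma)\phi_1+O_p(n^{-1/3}).$$

By (B.1) and (B.6),

$$\|(I-Q)e\|=\|W^2\hat\Gamma e\|\le CL^8(\|\Gamma e\|+\epsilon\|e\|)=O_p(n^{-1/3}).$$

Now $Q$ commutes with $\hat\Gamma$, and $\|I-\hat\Gamma\|\le1+\epsilon$. Therefore

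$$\|e\|\le(1+\epsilon)\|Q\phi_1\|+O_p(n^{-1/3}).$$

By Step 1, $\|Q\phi_1\|\ge cn^{-3/10}$ with probability bounded away from zero. Finally, $Q\hat\beta_1=Q\hat\eta_1=0$ whenever $\hat\lambda_1>0$, and $\hat\lambda_1\to1$ in probability by the proof of Lemma 2.1. On that event both estimators lie at distance at least $\|Q\phi_1\|$ from $\pm\phi_1$. ∎
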